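# A near-optimal master equation for ultrastrong optomechanics, with error bounds at arbitrary drive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mechanical damping in ultrastrong optomechanics is commonly described by the dressed-state master equation. We give a Lindblad equation on the same Hilbert space, valid for $k_BT\ge0.21\hbar\omega_m$. For any coupling and any laser drive, we prove that it reproduces the cavity state of the microscopic Ohmic model with an error of order $(g_0/\omega_m)^2(\hbar\omega_m/k_BT)^3\ln Q/Q$ per incident photon. At large quality factor $Q$, its dephasing error is within a factor $1+\hbar\omega_m/2\pi k_BT$ of the smallest possible for any Gaussian one-mode Lindblad equation, and about $10^3(k_BT/\hbar\omega_m)^4$ times smaller than that of the dressed-state equation. The latter can miss the photon-blockade value of $g^{(2)}(0)$ by a finite factor even at vanishing damping. Without a drive, one extra term makes our equation exact at every temperature.

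## I. Introduction

Radiation pressure makes a cavity nonlinear at the level of single photons when the coupling $g_0$ approaches the mechanical frequency $\omega_m$ [1–3]. Photon blockade and related effects then depend on how the mechanical bath is treated. Hu, Huang, Liao, Tian, and Goan [4] replaced the standard master equation (SME) by a dressed-state master equation (DSME), derived under the Born-Markov and rotating wave approximations. They found that the two equations disagree on cavity dephasing, photon correlation, and two-cavity entanglement. The DSME has since been diagonalized [5], compared with other master equations [6,7], and used as a check in recent proposals [8].

These comparisons do not tell us how far either equation lies from the microscopic model. Analytical treatments cover special cases, such as weak driving [2], optical loss without a mechanical bath [9], and a mechanical bath without optical loss [10]. General bounds on the effect of changing a Gaussian bath grow with time and with the norm of the coupling operator [11,12], which here is the unbounded photon number. Recent bounds on Markovian approximations are weak-coupling results [13].

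Here we construct a master equation whose error is bounded for every coupling, cavity linewidth, and drive. The equation has the exact mechanical susceptibility, so it differs from the microscopic model only by a classical noise on the cavity frequency. This noise can be moved into the phase of the incoming light. The error is therefore set by the number of photons sent in, however long they stay and however strongly they interact. We also prove that the equation is nearly optimal among Gaussian one-mode Lindblad equations, and we determine the error of the DSME.

Several ingredients are known. Our dissipator belongs to the family of Caldeira-Leggett equations with position diffusion [14,15], whose coefficients have been obtained from high-temperature expansions [16,17]. Treating part of a quantum bath as classical noise is an established technique [18], and our weak-drive integrals are those of Rabl [2]. To our knowledge, the per-photon bound, the optimality theorem, and the quantitative failure of the DSME are new.

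Section II states the equation and its error bound. Sections III, IV, and V treat the three quantities studied in Ref. [4], and Sec. VI concludes. The proofs are in the appendices.

## II. Matched master equation

We set $\hbar=k_B=\omega_m=1$ and write $\beta=g_0/\omega_m$ and $\gamma=1/Q$, with $0<\gamma\le1$. Let $N=a^\dagger a$, $x=b+b^\dagger$, and $p=i(b^\dagger-b)$, so that $[x,p]=2i$. In the frame of the laser,

$$H_s=\Delta N+b^\dagger b-\beta Nx+E(t)a^\dagger+E^*(t)a. \tag{1}$$

The baths are those of Ref. [4]. The cavity decays at rate $\kappa$ into a flat vacuum continuum, and $x$ couples to an Ohmic bath at temperature $T$, with the frequency shift absorbed in $\omega_m$. We call this the exact model.

In the interaction picture of the mirror and its bath, the cavity couples through $-N\xi(t)$ to the Gaussian operator $\xi=\beta x$. Its correlation function $C(t)=\langle\xi(t)\xi(0)\rangle$ has the spectrum [2]

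$$S(\omega)=\int dt\,e^{i\omega t}C(t)=4\beta^2\gamma\,\frac{f(\omega)+\omega/2}{Z(\omega)}, \tag{2}$$

where $f(\omega)=(\omega/2)\coth(\omega/2T)$ and $Z(\omega)=(\omega^2-1)^2+\gamma^2\omega^2$. In every model below, the mirror starts uncorrelated with the light, in its stationary state for an empty cavity.

With $\mathcal D[o]\rho=o\rho o^\dagger-\frac12\{o^\dagger o,\rho\}$ and $n_{th}=(e^{1/T}-1)^{-1}$, the DSME reads

$$\dot\rho=-i[H_s,\rho]+\kappa\mathcal D[a]\rho+\gamma(n_{th}+1)\mathcal D[b-\beta N]\rho+\gamma n_{th}\mathcal D[b^\dagger-\beta N]\rho+4\gamma T\beta^2\mathcal D[N]\rho. \tag{3}$$

The SME is obtained by setting $\beta=0$ in the dissipators. We propose instead

$$\boxed{\;\dot\rho=-i[H_s,\rho]+\kappa\mathcal D[a]\rho-\frac{i\gamma}{4}[x,\{p,\rho\}]+\gamma T\,\mathcal D[x]\rho+\gamma\mu\,\mathcal D[p+\gamma x]\rho\;} \tag{4}$$

with $\mu=n_{th}+\frac12-T$. In Appendix A we show that Eq. (4) corresponds to the spectrum

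$$S_M(\omega)=4\beta^2\gamma\,\frac{T+\mu\omega^2+\omega/2}{Z(\omega)}. \tag{5}$$

Its odd part is exact. Its even part is exact at $\omega=0$, which sets the dephasing rate, and at $\omega=\pm1$, which sets the phonon population. We therefore call Eq. (4) the matched master equation (MME). It is of Lindblad form if and only if

$$T\ge T_*=\frac1{4u_*}\approx0.2084,\qquad u_*\tanh u_*=1, \tag{6}$$

which means $n_{th}\gtrsim0.0083$. Its mechanical dissipators contain no photon operators.

**Result 1.** Let $T\ge T_*$ and

$$\varepsilon=\int\frac{d\omega}{2\pi}\,\frac{|S_M(\omega)-S(\omega)|}{\omega^2}\le\frac{\beta^2\gamma\ln(6/\gamma)}{180\pi T^3}. \tag{7}$$

For all $\beta$, $\kappa$, $\Delta$, and $t$, the trace distance $d_{\rm tr}$ between the predictions of the MME and the exact model obeys two bounds.

(i) For an initially empty cavity and any drive $E(s)$, the joint state of the cavity and the photon-counting record of the outgoing light satisfies

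$$d_{\rm tr}\le(6n_{\rm in}+1)\,\varepsilon,\qquad n_{\rm in}=\frac1\kappa\int_0^t|E(s)|^2ds. \tag{8}$$

(ii) For $E=0$ and any state of the cavity and the incoming light with at most $n$ photons in total, the full optical output state satisfies, at all times,

$$d_{\rm tr}\le8n^2\varepsilon. \tag{9}$$

The input in (ii) may be entangled with a reference system. The proof is in Appendix B.

For example, take $\beta=1.7$, $\gamma=0.0033$, $n_{th}=10$, $\kappa=0.005$, and $E=0.1\kappa$, as in Fig. 3 of Ref. [4]. Then $\varepsilon\le1.1\times10^{-7}$. After one hundred mechanical damping times $n_{\rm in}\approx1.5$, and the error is below $1.2\times10^{-6}$.

The same bounds hold at any $T>0$ if $K\ge1$ auxiliary modes are allowed. Appendix B gives a Lindblad model with $K+2$ mechanical modes for which

$$\varepsilon\le\frac{\beta^2}{12\pi^4T^3K^3}. \tag{10}$$

## III. Cavity dephasing

Let $E=0$ and prepare the cavity in $(|0\rangle+|n\rangle)/\sqrt2$. Its coherence is

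$$\rho_{n0}(t)=\tfrac12e^{-n(i\Delta+\kappa/2)t-n^2W(t)},\qquad W(t)=\int_0^tds\int_0^sdu\,C(u). \tag{11}$$

Define $\Omega=\sqrt{1-\gamma^2/4}$ and

$$\chi(t)=e^{-\gamma t/2}\frac{\sin\Omega t}{\Omega},\qquad G=\dot\chi+\gamma\chi,\qquad J=t-\chi-\gamma(1-G).$$

The line-shape functions of the MME and the DSME are (Appendix A)

$$W_M=\beta^2\big[(2n_{th}+1)(1-G)+(2\gamma T-i)J\big], \tag{12}$$

$$W_D=\beta^2\big[(2n_{th}+1)(1-e^{-\gamma t/2}\cos t)+2\gamma Tt-i(t-e^{-\gamma t/2}\sin t)\big]. \tag{13}$$

The exact function is $W=W_M-V$, where $V$ is real:

$$V(t)=4\beta^2\gamma T\sum_{k\ge1}\frac1{M_k}\left[\chi(t)-\frac{1-e^{-\nu_kt}}{\nu_k}+\frac{\gamma[1-G(t)]}{1+\nu_k^2}\right]. \tag{14}$$

Here $\nu_k=2\pi kT$ and $M_k=(1+\nu_k^2)^2-\gamma^2\nu_k^2$. At $T=0$, the sum $T\sum_k$ becomes $\int_0^\infty d\nu/2\pi$.

**Result 2.** For $E=0$, add the term $-2\dot V(t)\,\mathcal D[N]\rho$ to Eq. (4). The resulting equation gives the exact cavity state for every initial cavity state, every $\kappa$ and $\beta$, and every $T\ge0$.

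For the cavity state with photon loss, this equation plays the role that the Hu-Paz-Zhang equation [19] plays for a Brownian oscillator.

We now compare equations with constant coefficients. For an equation $X$, define

$$d_X=\sup_{t\ge0}|\mathrm{Re}\,W_X(t)-\mathrm{Re}\,W(t)|,$$

which is the largest error in $\ln|\rho_{10}|$. By a *Gaussian one-mode equation* we mean a Lindblad equation with a stable mechanical mode, a Hamiltonian at most quadratic in $x,p,N$, and jump operators, other than $a$, linear in $x,p,N$. Its coefficients may depend on $\beta$, $\gamma$, and $T$ in any way. The SME, the DSME, and the MME for $T\ge T_*$ are all of this type. Let

$$c(T)=4T\sum_{k\ge1}\frac1{(1+\nu_k^2)^2}\le\frac1{360T^3}. \tag{15}$$

The ratio of the two sides tends to one at high temperature.

**Result 3.** Fix $\beta\ne0$ and $T>0$. Every family of Gaussian one-mode equations satisfies

$$\liminf_{\gamma\to0}\frac{d_X}{\beta^2\gamma}\ge c(T). \tag{16}$$

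The MME and the DSME satisfy

$$d_M\le\frac{\beta^2\gamma\,c(T)}{\Omega^2}\left(1+\frac1{2\pi T}+2\gamma\right),\qquad\liminf_{\gamma\to0}\frac{d_D}{\beta^2\gamma}\ge3T. \tag{17}$$

The proof is in Appendix C. At large $Q$, the MME is thus optimal to within a factor $1+1/2\pi T$, and the DSME error is larger by at least $1080T^4/(1+1/2\pi T)$. Heating the bath improves the MME and worsens the DSME.

For $\beta=0.8$, $\gamma=0.00167$, and $n_{th}=20$, as in Fig. 2 of Ref. [4], the two error scales are $\beta^2\gamma c\approx3\times10^{-10}$ and $3\beta^2\gamma T\approx7\times10^{-2}$. These are relative errors. For $\beta^2T\gg1$ they are reached between revivals, where the coherence itself is small.

## IV. Second-order photon correlation

For a constant weak drive, write the stationary moments at leading order in $E$ as $\langle a^{\dagger k}a^k\rangle=|2E/\kappa|^{2k}F_k$. Then $g^{(2)}(0)=F_2/F_1^2$. In Appendix D we show that

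$$|F_k^M-F_k|\le\big(e^{k(2k-1)d_M}-1\big)\,\frac\kappa2\int_0^\infty dt\,e^{-\kappa t/2-\mathrm{Re}\,W_M(t)} \tag{18}$$

for every detuning and linewidth. The last factor, including $\kappa/2$, is at most one.

One might expect the DSME to become exact as well when the damping is weak. This is not so. In the blockade regime the second photon is absorbed off resonance, with the bath supplying the missing energy. The process probes the bath at frequencies other than $0$ and $\pm\omega_m$, which the DSME does not describe correctly.

**Result 4.** Let $T>0$, let $2\beta^2$ be noninteger, and drive at the single-photon resonance $\Delta=\beta^2$. If $\kappa\to0$ and then $\gamma\to0$, then for $X=M,D$,

$$\frac{g^{(2)}_X(0)}{g^{(2)}(0)}\to\frac{\sum_kw_k\,\sigma_X(2\beta^2-k)}{\sum_kw_k\,\sigma(2\beta^2-k)}. \tag{19}$$

The sums run over all integers. The sideband weights are

$$w_k=e^{-\beta^2(2n_{th}+1)+k/2T}\,I_k\big(2\beta^2\sqrt{n_{th}(n_{th}+1)}\big),$$

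with $I_k$ a modified Bessel function, and

$$\sigma=\frac{4f(\omega)+2\omega}{\omega^2(\omega^2-1)^2},\qquad\sigma_M=\frac{4(T+\mu\omega^2)+2\omega}{\omega^2(\omega^2-1)^2},\qquad\sigma_D=\frac{n_{th}+1}{(\omega-1)^2}+\frac{n_{th}}{(\omega+1)^2}+\frac{4T}{\omega^2}. \tag{20}$$

At $\beta=1/2$ and $T=1$, the terms with $|k|\le3$ suffice to evaluate Eq. (19). The ratio is $0.70$ for the DSME and $0.9998$ for the MME.

For $T\to0$ and $2\beta^2<1$, only $k=0$ survives in the denominator. The DSME ratio then tends to $0.29$ at $\beta=1/2$, and behaves as $\beta^2/2$ at small $\beta$. The DSME can therefore overstate the blockade by an arbitrarily large factor.

## V. Two-cavity entanglement

For two cavities coupled to one mirror, replace $\beta N$ in Eq. (1) by $\beta_1N_1+\beta_2N_2$ and give each cavity its own detuning, drive, and loss. The mechanical dissipators of the MME are unchanged. Result 1 holds with $\beta=\max_i|\beta_i|$ and with total photon numbers. Result 2 holds with $N$ replaced by $(\beta_1N_1+\beta_2N_2)/\beta$.

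Take the initial state $(|01\rangle+|10\rangle)/\sqrt2$ and let $w=\mathrm{Re}\,W/\beta^2$. The vacuum population is $p_0=1-(e^{-\kappa_1t}+e^{-\kappa_2t})/2$. The coherence has modulus $\frac12e^{-(\kappa_1+\kappa_2)t/2-(\beta_1-\beta_2)^2w}$. Partial transposition moves it into the block spanned by $|00\rangle$ and $|11\rangle$, so the exact logarithmic negativity is

$$E_N(t)=\log_2\left[1-p_0+\sqrt{p_0^2+e^{-(\kappa_1+\kappa_2)t-2(\beta_1-\beta_2)^2w(t)}}\right]. \tag{21}$$

The entanglement never vanishes at a finite time. At $T=0$, Eq. (14) gives $w\simeq(2\gamma/\pi)\ln t$ at long times. The mirror thus contributes the power-law dephasing characteristic of an Ohmic bath, whereas the DSME predicts that its contribution saturates.

## VI. Conclusions

We have replaced the dressed-state master equation by an equation of the same size that has a proven error per incident photon at arbitrary coupling and drive. Its dephasing error is nearly the smallest that a Gaussian one-mode Lindblad equation can have. Above $T_*$, this accuracy requires no dressing of the dissipators.

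Our bounds concern optical observables and a mirror that starts in equilibrium. Under continuous driving, Eq. (8) grows linearly with time, so the strictly stationary state is controlled only at weak drive. Below $T_*$ the driven problem is covered by adding modes, and at $T=0$ we have treated only the undriven cavity.

## Appendix A: Derivation of the MME and the line shapes

### 1. Lindblad form

Let $z=p+\gamma x$, so that $[x,z]=2i$. Since $f(1)>f(0)$, we have $\mu>0$. Expanding the products shows that the last three terms of Eq. (4) equal

$$-\frac{i\gamma}8[\{x,p\},\rho]+\gamma\mu\,\mathcal D\Big[z-\frac{ix}{4\mu}\Big]\rho+\gamma\Big(T-\frac1{16\mu}\Big)\mathcal D[x]\rho. \tag{A1}$$

The two jump operators are linearly independent, so the generator is of Lindblad form exactly when $16T\mu\ge1$. With $u=1/4T$,

$$16T\mu-1=\frac{(u\coth u-1)(1-u\tanh u)}{u^2}.$$

The first factor is positive, which gives Eq. (6).

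### 2. Spectrum

At $N=0$, the Wigner function of the mirror follows the linear process

$$\dot x=z-\gamma x+\eta_x,\qquad\dot z=-x+\eta_z,$$

with independent white noises of strengths $4\gamma\mu$ and $4\gamma T$. Hence $\ddot x+\gamma\dot x+x=\eta_z+\dot\eta_x$, and the symmetrized spectrum of $x$ is $4\gamma(T+\mu\omega^2)/Z$. The regression formula gives $\langle[x(t),x(0)]\rangle=-2i\chi(t)$ for $t>0$, which contributes $2\gamma\omega/Z$. This proves Eq. (5).

A linearly damped Lindblad mode in a Gaussian state acts on a system exactly as a Hamiltonian Gaussian bath with the same correlation function [20]. This follows by dilating its dissipators to vacuum fields. For $T\ge T_*$, the MME is therefore the exact model with $S$ replaced by $S_M$.

### 3. Line shapes

For $t\ge0$, the residue theorem gives

$$\int\frac{d\omega}{2\pi}\frac{e^{-i\omega t}}{Z}=\frac{G}{2\gamma},\qquad\int\frac{d\omega}{2\pi}\frac{\omega^2e^{-i\omega t}}{Z}=\frac{\dot\chi}{2\gamma}. \tag{A2}$$

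Thus $C_M=\beta^2(2TG+2\mu\dot\chi-i\chi)$. Integrating twice and using $\dot G=-\chi$ gives Eq. (12).

The expansion $f=T+2T\sum_k\omega^2/(\omega^2+\nu_k^2)$ gives $\mu=2T\sum_k(1+\nu_k^2)^{-1}$. Therefore

$$m(\omega)\equiv\frac{S_M-S}{\omega^2}=\frac{4\beta^2\gamma(\omega^2-1)h(\omega)}{Z},\qquad h=2T\sum_k\frac1{(\omega^2+\nu_k^2)(1+\nu_k^2)}. \tag{A3}$$

In partial fractions,

$$m=8\beta^2\gamma T\sum_k\frac1{M_k}\left[\frac{\omega^2-1}{Z}-\frac1{\omega^2+\nu_k^2}+\frac{\gamma^2}{(1+\nu_k^2)Z}\right].$$

Inserting this in $V=\int m(\omega)(1-\cos\omega t)\,d\omega/2\pi$ and using Eq. (A2) gives Eq. (14).

For the DSME, apply the polaron transformation, which maps $b-\beta N$ to $b$. The mirror becomes a free, thermally damped oscillator, and the cavity acquires the energy $-\beta^2N^2$. Each added photon displaces the mirror by $e^{-\beta(b^\dagger-b)}$. The Gaussian average of two displacements, together with the $\mathcal D[N]$ term, gives Eq. (13).

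### 4. Undriven cavity

For ket and bra photon-number histories $n(s)$ and $n'(s)$, a Gaussian bath contributes the factor $e^{-\Phi}$, where [21]

$$\Phi=\int_0^tds\int_0^sds'\,[n(s)-n'(s)]\big[C(s-s')n(s')-C^*(s-s')n'(s')\big]. \tag{A4}$$

For Eq. (4) this is a Gaussian identity with $C=C_M$. It does not require complete positivity, so it holds at all $T$.

When $E=0$, each loss event lowers $n$ and $n'$ together, so $n-n'$ is constant. Since $C_M-C$ is real, $\Phi=\Phi_M-(n-n')^2V(t)$. The superoperator $\mathcal D[N]$ multiplies a matrix element by $-(n-n')^2/2$ and commutes with the undriven generator. This proves Result 2.

## Appendix B: Error per photon

### 1. Comparison of two baths

Consider two Gaussian baths with spectra $S_0,S_1\ge0$ whose difference is even. Put $m=(S_1-S_0)/\omega^2$ and $\varepsilon=\int|m|\,d\omega/2\pi$. We describe the optical continuum by input and output fields [22]. A drive is then a coherent input $|\alpha\rangle$ with flux $|\alpha(s)|^2=|E(s)|^2/\kappa$.

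The spectrum $S_\lambda=(1-\lambda)S_0+\lambda S_1$ is physical for $0\le\lambda\le1$. It is realized by $\sqrt{1-\lambda}\,\xi_0+\sqrt\lambda\,\xi_1$ with independent baths. Let $\mathcal E_\lambda$ be the corresponding channel from optical input to optical output, and let $\rho_\lambda=\mathcal E_\lambda(\rho_{\rm in})$. By Eq. (A4),

$$\partial_\lambda\Phi=\frac12\int\frac{d\omega}{2\pi}(S_1-S_0)\left|\int_0^tds\,(n-n')e^{i\omega s}\right|^2.$$

An extra Hamiltonian term $\eta\dot\varphi(s)N$ multiplies each pair of histories by $\exp[-i\eta\int\dot\varphi\,(n-n')ds]$. Denote the output with this term by $\rho_\lambda[\eta\varphi]$. Then

$$\partial_\lambda\rho_\lambda=\frac12\int\frac{d\omega}{2\pi}\,m(\omega)\sum_{j=1,2}\partial_\eta^2\rho_\lambda[\eta\varphi_j]\Big|_{\eta=0}, \tag{B1}$$

where $\varphi_1=\cos\omega(s-t)$ and $\varphi_2=\sin\omega(s-t)$. A constant may be added to either function.

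The total photon number is conserved, and $N$ is bounded in each sector of fixed total number, so the differentiation is legitimate there. Coherent inputs follow by truncation, since all their moments are finite.

The extra term can be removed by a change of phase. In the Langevin equation

$$\dot a=i[H,a]-i\eta\dot\varphi\,a-\tfrac\kappa2a-\sqrt\kappa\,a_{\rm in},$$

substitute $a=e^{-i\eta\varphi}\tilde a$. This leaves $N$, and hence the force on the mirror, unchanged. It multiplies the input by $e^{i\eta\varphi}$ and the output by $e^{-i\eta\varphi}$. Therefore

$$\rho_\lambda[\eta\varphi]=e^{-i\eta\Lambda_{\rm out}}\,\mathcal E_\lambda\big(e^{i\eta\Lambda_{\rm in}}\rho_{\rm in}e^{-i\eta\Lambda_{\rm in}}\big)\,e^{i\eta\Lambda_{\rm out}}, \tag{B2}$$

with

$$\Lambda_{\rm in}=\varphi(0)N+\int_0^t\varphi\,a_{\rm in}^\dagger a_{\rm in}\,ds,\qquad\Lambda_{\rm out}=\varphi(t)N+\int_0^t\varphi\,a_{\rm out}^\dagger a_{\rm out}\,ds.$$

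*Proof of (ii).* With at most $n$ photons and $|\varphi_j|\le1$, both $\Lambda_{\rm in}$ and $\Lambda_{\rm out}$ have norm at most $n$. The channel contracts the trace norm of Hermitian operators, so the second derivative of Eq. (B2) has trace norm at most $(4n)^2$. Integrating Eq. (B1) over $\lambda$ gives $\|\rho_1-\rho_0\|_1\le16n^2\varepsilon$, which is Eq. (9).

*Proof of (i).* Take $\varphi_1=\cos\omega(s-t)-1$, so that both functions vanish at $s=t$. Then $\Lambda_{\rm out}$ acts only on the outgoing field and is diagonal in the photon arrival times. It affects neither the cavity nor the counting record.

It remains to bound the input side. With $\tilde\Lambda=\Lambda_{\rm in}-\langle\Lambda_{\rm in}\rangle$,

$$\big\|[\tilde\Lambda,[\tilde\Lambda,|\alpha\rangle\langle\alpha|]]\big\|_1\le2\langle\tilde\Lambda^4\rangle^{1/2}+2\langle\tilde\Lambda^2\rangle.$$

Poisson statistics give

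$$\langle\tilde\Lambda^2\rangle=v_j\equiv\int\varphi_j^2|\alpha|^2ds,\qquad\langle\tilde\Lambda^4\rangle=3v_j^2+\int\varphi_j^4|\alpha|^2ds.$$

Since $\varphi_1^2\le4$ and $\varphi_2^2\le1$, the root $\langle\tilde\Lambda^4\rangle^{1/2}$ is at most $\sqrt3v_1+2/\sqrt3$ for $j=1$ and $\sqrt3v_2+1/(2\sqrt3)$ for $j=2$. Also $\varphi_1^2+\varphi_2^2\le4$, so $v_1+v_2\le4n_{\rm in}$. Equation (B1) now gives

$$d_{\rm tr}\le\left[2(1+\sqrt3)\,n_{\rm in}+\frac5{4\sqrt3}\right]\varepsilon\le(6n_{\rm in}+1)\,\varepsilon.$$

For two cavities, the phase applied to cavity $i$ is $(\beta_i/\beta)\varphi$. Since $|\beta_i/\beta|\le1$, the same estimates apply.

### 2. The value of $\varepsilon$

In Eq. (A3), $0<h\le2T\sum_k\nu_k^{-4}=1/720T^3$. The substitutions $\omega\to1/\omega$ on $(0,1)$ and then $y=\omega+1/\omega$ give

$$\int_0^\infty\frac{|\omega^2-1|}{Z}\,d\omega=2\int_2^\infty\frac{dy}{y^2-4\Omega^2}=\frac1\Omega\ln\frac{2(1+\Omega)}\gamma\le\ln\frac6\gamma.$$

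The last step uses $1/\Omega\le1+\gamma^2/6$ and $\gamma^2\ln(4/\gamma)\le\ln4$ for $\gamma\le1$. This proves Eq. (7) and completes Result 1.

### 3. Lower temperatures

In Eq. (2), replace $f$ by

$$f_K=T+2T\omega^2\Big[\sum_{k\le K}\frac1{\omega^2+\nu_k^2}+\sum_{k>K}\frac1{\nu_k^2}\Big].$$

Then

$$0\le f_K-f\le2T\omega^4\sum_{k>K}\nu_k^{-4}\le\frac{\omega^4}{24\pi^4T^3K^3}.$$

The new spectrum is nonnegative, and its correlation function is a sum of $K+2$ decaying exponentials. Müller and Strunz [23] prove constructively that any such function is realized exactly by that many coupled modes with Lindblad damping. The comparison of Sec. B1 applies, and Eq. (A2) at $t=0$ gives Eq. (10).

## Appendix C: Optimality

### 1. Errors of the MME and the DSME

Both $\chi$ and $G$ solve $\ddot y+\gamma\dot y+y=0$ with $y^2+\dot y^2=1$ at $t=0$. Hence $|\chi|,|G|\le1$. Together with $M_k\ge\Omega^2(1+\nu_k^2)^2$, Eq. (14) gives the bound on $d_M$.

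Define

$$R(t)=4\beta^2\gamma T\sum_k\frac{1-e^{-\nu_kt}}{\nu_kM_k},\qquad r(t)=\lim_{\gamma\to0}\frac{R(t)}{\beta^2\gamma}.$$

The function $r$ is bounded, has a limit as $t\to\infty$, and satisfies $\dot r(0)=c(T)$. At fixed $t$, Eqs. (12)–(14) give

$$\frac{\mathrm{Re}(W_D-W)}{\beta^2\gamma}\to\big(n_{th}+\tfrac12+2T+c\big)\sin t-r(t).$$

The supremum of the modulus of the right side is at least the amplitude of the sine. Since $n_{th}+\frac12\ge T$, the bound on $d_D$ follows.

### 2. Lower bound for all Gaussian one-mode equations

The mechanical operator $\langle1|\rho|0\rangle$ evolves under the $N=0$ generator plus terms that are constant or linear in $x$ and $p$. Starting from the stationary Gaussian, it keeps its covariance. Its complex center obeys an inhomogeneous linear equation with the real $2\times2$ drift matrix of the mirror, and $\dot W_X$ is affine in this center.

By the Cayley-Hamilton theorem, $u=\mathrm{Re}\,W_X$ therefore satisfies

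$$(\partial_t^2+a_1\partial_t+a_0)\,\ddot u=0 \tag{C1}$$

with real constants $a_0,a_1$. The function $W_X$ does not depend on $\kappa$, and positivity of the state at $\kappa=0$ requires $u\ge0$. As $u(0)=0$, we have $\dot u(0)\ge0$.

Write the exact function as $\mathrm{Re}\,W=A+R$. By Eqs. (12) and (14), $A$ satisfies $(\partial_t^2+\gamma\partial_t+1)\ddot A=0$. Since $\dot W(0)=0$, we have $\dot A(0)=-\dot R(0)$.

Suppose that $d_X\le L\beta^2\gamma$ along a sequence $\gamma\to0$, with $L$ finite. Then $u$ converges locally uniformly to $u_0=\beta^2(2n_{th}+1)(1-\cos t)$.

We first show that $(a_1,a_0)\to(0,1)$. Integrate Eq. (C1) against two smooth test functions of compact support and move all derivatives onto them. This gives two linear equations for $(a_1,a_0)$, with coefficients continuous in $u$. The second and third derivatives of $u_0$ are linearly independent, so the test functions can be chosen to make the limiting system nonsingular. Its solution is $(0,1)$.

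Now let $v=(u-A)/\beta^2\gamma$. These functions are uniformly bounded on $[0,\infty)$ and satisfy

$$\partial_t^2(\partial_t^2+a_1\partial_t+a_0)(\partial_t^2+\gamma\partial_t+1)v=0.$$

The coefficients converge, so boundedness on an interval implies bounded initial data. A subsequence therefore converges locally, with its derivatives, to a bounded solution of $\partial_t^2(\partial_t^2+1)^2v_0=0$. Such a solution has the form

$$v_0=c_0+c_1\cos t+c_2\sin t.$$

From $\dot u(0)\ge0$ we obtain $c_2=\dot v_0(0)\ge\dot r(0)=c(T)$. On the other hand, $|v_0-r|\le L$ at all times, and $r$ tends to a constant. Hence $L\ge(c_1^2+c_2^2)^{1/2}\ge c(T)$, which proves Eq. (16).

## Appendix D: Photon correlations

### 1. Weak drive

At leading order in $E$, the ket and the bra each absorb $k$ photons. Let $s_j$ and $s_j'$ be the times elapsed since these absorptions. Inserting the corresponding step functions in Eq. (A4), and writing $W(-t)=W(t)^*$, gives

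$$F_k=\left(\frac\kappa2\right)^{2k}\int_0^\infty d^ks\,d^ks'\;e^{-\frac\kappa2\sum_j(s_j+s_j')-i\Delta\sum_j(s_j-s_j')-\Phi}, \tag{D1}$$

$$\Phi=\sum_{j,l}W(s_j-s_l')-\sum_{j<l}\big[W(|s_j-s_l|)+W(|s_j'-s_l'|)^*\big]. \tag{D2}$$

For the DSME, the Gaussian average of the $2k$ displacements of Appendix A gives the same formula with $W_D$.

Equation (D2) has $k(2k-1)$ terms, so $|\Phi-\Phi_M|\le k(2k-1)d_M$. It remains to bound Eq. (D1) with its integrand replaced by the modulus for the MME. That integral equals $\langle|\mathcal A|^{2k}\rangle$, where

$$\mathcal A=\frac\kappa2\int_0^\infty ds\,e^{-\kappa s/2+i\int_0^s\zeta}$$

and $\zeta$ is a classical Gaussian noise with correlation function $\mathrm{Re}\,C_M$. Since $|\mathcal A|\le1$, it is at most $\langle|\mathcal A|^2\rangle$, which is the last factor in Eq. (18).

### 2. The limit $\kappa\to0$

For each of the three models, write

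$$W=-i\beta^2t+Y,\qquad Y=\Gamma|t|+B(t),\qquad\Gamma=2\beta^2\gamma T.$$

The function $B$ is bounded, and its limits at $\pm\infty$ are complex conjugates. Let $\delta=\beta^2-\Delta$ and

$$P(\delta)=\mathrm{Re}\int_0^\infty dt\,e^{i\delta t-Y(t)}.$$

Equation (D1) gives $F_1/\kappa\to P(\delta)/2$.

For $F_2$, order the times as $s_1>s_2$ and $s_1'>s_2'$, which gives a factor of four. Use the variables $t_j=s_j-s_j'$ and $\kappa s_j$. The terms of Eq. (D2) proportional to $\Gamma$ sum to

$$\Gamma\int(n-n')^2ds\ge\Gamma(|t_1|+|t_2|),$$

so dominated convergence applies. As $\kappa\to0$, the two pairs of times move far apart. The inequality becomes an equality, and the terms of $B$ that connect the pairs cancel. The remaining phase is $\delta t_1+(\delta+2\beta^2)t_2$. Hence $F_2/\kappa^2\to P(\delta)P(\delta+2\beta^2)/2$, and

$$g^{(2)}(0)\to\frac{2P(\delta+2\beta^2)}{P(\delta)}. \tag{D3}$$

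### 3. The limit $\gamma\to0$

The functions $Y$ of the three models differ by $O(\gamma)$ uniformly in $t$. Their values of $P(0)$ therefore differ by $O(1)$. For the DSME, expanding $e^{-Y}$ writes $P(0)$ as a sum of positive terms, the first of which is $e^{-\beta^2(2n_{th}+1)}/\Gamma$. Thus $P_X(0)/P(0)\to1$.

Next let $\delta$ be noninteger. For $t\ge0$,

$$Y=\Gamma t+\sum_jb_j(1-e^{-\lambda_jt}).$$

The exponents $\lambda_j$ are $\gamma/2\pm i\Omega$ and $\nu_k$, or $\gamma/2\pm i$ for the DSME. The coefficients $b_j$ are smooth in $\gamma$ and absolutely summable, as are their $\gamma$ derivatives.

Expand the exponential and integrate term by term. The terms of order $l$ have total weight $O(\mathrm{const}^l/l!)$ and denominators $\Gamma-i\delta+\sum_jl_j\lambda_j$, with $\sum_jl_j=l$. For small $\gamma$ and $l\le1/\gamma$, these denominators are bounded away from zero. The terms with $l>1/\gamma$ are negligible, because their denominators have real part at least $\Gamma$. The series may therefore be expanded term by term to first order in $\gamma$.

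The zeroth order is purely imaginary and does not contribute to $P$. The first order is one half of the distributional Fourier transform of $-\gamma\,e^{-Y}\partial_\gamma Y$, with $Y$ and its derivative taken at $\gamma=0$. There $e^{-Y}=\sum_kw_ke^{-ikt}$.

Since $\ddot Y=C$, the transform of $-\partial_\gamma Y$ away from $\omega=0,\pm1$ is $\lim_{\gamma\to0}S/\gamma\omega^2=\beta^2\sigma(\omega)$. The same holds for the MME with $\sigma_M$. For the DSME, transforming Eq. (13) gives $\sigma_D$. Hence

$$P_X(\delta)=\tfrac12\beta^2\gamma\sum_kw_k\,\sigma_X(\delta-k)+o(\gamma).$$

We use this at $\delta=2\beta^2$ in the numerator of Eq. (D3). Together with $P_X(0)/P(0)\to1$, it proves Result 4.
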